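\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\Hper}{H^{\mathrm{per}}}
\newcommand{\Hbox}{H^{\mathrm{box}}}
\title{Optimal displacement tails and uniqueness of the Gibbs limit\\
for one-dimensional Riesz gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
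\maketitle
\begin{abstract}
We study the neutral Riesz gas with pair potential $-|x|^a$, $0<a<1$,
at any inverse temperature $\beta$. On the circle, a particle is
displaced by more than $t$ with probability at most
$C\exp\{-c(\gamma t^2+\beta t^{2+a})\}$, where
$\gamma=\max\{\beta,\beta^{1/(1+a)}\}$, whatever the number of
particles. In infinite volume we prove a matching lower bound and find
the exact coefficient of $t^{2+a}$. The periodic ensembles converge
along the full sequence. Their limit is also the limit of the
interval-background ensembles, and it is the only stationary canonical
Gibbs state of finite energy. It is a uniform mixture of the translates
of one mixing crystal. These results sharpen Pei's displacement
theorem, answer the questions on infinite-volume states left open with
it, and exclude a transition conjectured by Dereudre and Digneaux.
Positivity of the Bragg peak at all temperatures remains open for
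$a<1$; we prove it at the endpoint $a=1$.
\end{abstract}

\section{Introduction and main results}

The one-dimensional Coulomb plasma, with pair potential $-|x|$, breaks
translation symmetry at every temperature~\cite{Kunz,AM}. Its
infinite-volume states can be described by a transfer operator. No such
tool is available for the potentials $-|x|^a$ with $0<a<1$. For these,
Pei~\cite{Pei} recently proved that displacements in the periodic gas
have variance at most $C_a/\beta$ and exponential tails, uniformly in
the volume, and that every periodic accumulation point is a perturbed
lattice solving the canonical Gibbs equations. That paper asks whether
the full sequence converges, how the limits decompose, and whether an
interval with uniform background selects the same states.

We determine the true size of the displacements and answer these three
questions. The starting point is Pei's combination of the
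Brascamp--Lieb inequality with test flows. Applied to block averages
under an exponential tilt, it gives Gaussian bounds at every scale. The
FKG inequality handles the scales below the screening length
$\beta^{-1/(1+a)}$. For uniqueness, we show that empirical gap
statistics on the circle concentrate at an exponential rate, while the
boundary conditions of interest change the energy by much less than the
volume.

Simulations by Lelotte~\cite{Lelotte} suggested a fluid phase at high
temperature. Dereudre and Digneaux~\cite[Section~2.2]{DD} accordingly
conjectured that, for $0<a<1$, limits of interval-background ensembles
are at finite transport distance from the lattice above some
$\beta_0>0$ and at infinite distance below it. The results of~\cite{Pei}
do not apply to those ensembles. We show that the distance is finite
for every $\beta$.

For singular potentials, convexity in ordered coordinates gives
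uniqueness of free-energy minimizers~\cite{EHL,HM} and convergence of
circular Riesz gases~\cite{Boursier}. Assiotis~\cite{Assiotis} proved
uniqueness of stationary finite-energy Gibbs states of the log gas by
comparing their conditional laws with a circular ensemble; see
also~\cite{CL}. Our uniqueness proof follows the same general plan.
Multiscale block averages were used for log gases in~\cite{BEY}, and
the exponent $2+a$ is the analogue of the cubic law for Coulomb charge
fluctuations~\cite{JLM}.

\subsection{The periodic ensemble}

Fix $a\in(0,1)$ and $\beta>0$, and put
\[
 g(r)=-|r|^a,\qquad J(r)=g''(r)=a(1-a)|r|^{a-2},\qquad
 \hat g(\omega)=\frac{2\Gamma(1+a)\sin(\pi a/2)}{|\omega|^{1+a}}.
\]
For $L>0$ let
$g_L(r)=L^{-1}\sum_{m\ne0}\hat g(2\pi m/L)e^{2\pi imr/L}$.
The periodic gas consists of $N\ge2$ points of $\R/N\Z$ with density
proportional to $e^{-\beta H_N}$, where
$H_N=\sum_{i<j}g_N(x_i-x_j)$. Its periodic extension to $\R$ has law
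$\mu_N$. The Palm law $P_N$ has density proportional to
$e^{-\beta H_N}$ on the chamber $0=Y_0<Y_1<\dots<Y_{N-1}<N$. With
$Y_{j+N}=Y_j+N$, define the gaps and the centered displacements by
\[
 D_j=Y_{j+1}-Y_j,\qquad
 q_j=Y_j-j-\frac1N\sum_{i=0}^{N-1}(Y_i-i).
\]
The sequence $(q_j)$ is stationary and has the same law as $(-q_{-j})$.
A uniform translation followed by a cyclic relabeling shows that
$\mu_N$ is the law of
\begin{equation}\label{eq:rep}
 \xi=\sum_{j\in\Z}\delta_{j+U+q_j},
\end{equation}
with $U$ uniform on $[0,1)$ and independent of $q$. Set
\[
 \gamma=\max\{\beta,\beta^{1/(1+a)}\},\qquad
 \Psi(t)=\gamma t^2+\beta t^{2+a}.
\]

\begin{theorem}[Uniform displacement tails]\label{thm:tail}
There are $c,C\in(0,\infty)$, depending only on $a$, such that for all
$N\ge2$, $\beta>0$ and $t\ge0$,
\[
 P_N(|q_0|>t)\le Ce^{-c\Psi(t)},\qquad \E q_0^2\le C/\gamma.
\]
The same bounds hold for $Y_i-i=q_i-q_0$, uniformly in $i$.
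\end{theorem}

The corresponding bounds in~\cite[Theorem~1.1]{Pei} are
$2e^{-c\sqrt\beta\,t}$ and $C/\beta$.

\subsection{The thermodynamic limit}

As in~\cite{Pei}, a point process $\xi$ is a \emph{canonical Gibbs
state} if the following holds for every bounded open interval $\Lambda$
and $x_*\in\Lambda$. Almost surely the limit
\[
 W(x)=\lim_{R\to\infty}\sum_{y\in\xi\setminus\Lambda,\ |y|\le R}
        [g(x-y)-g(x_*-y)]
\]
exists uniformly on $\overline\Lambda$, and, given $\xi|_{\Lambda^c}$
and $\xi(\Lambda)$, the inside points have density proportional to
$\exp\{-\beta[\sum_{i<j}g(x_i-x_j)+\sum_iW(x_i)]\}$.
We say that a stationary process has \emph{finite energy} if it has
intensity one and
\begin{equation}\label{eq:finite-energy}
 \int_1^\infty\Var\xi((0,r])\,r^{a-2}\,dr<\infty.
\end{equation}
The name is explained by~\eqref{eq:energies} below. No matching to a
lattice is assumed.

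The \emph{interval ensemble} $Q_N$ is the law of $N$ points in $(0,N)$
with density proportional to $\exp\{-\frac\beta2\iint
g(y-z)\,\sigma(dy)\sigma(dz)\}$, where
$\sigma=\sum_i\delta_{x_i}-\mathbf1_{(0,N)}dy$. Let $\tilde\mu_N$ be
the law of this configuration seen from an independent uniform point of
$(0,N)$. Convergence of point processes is weak convergence for the
vague topology.

\begin{theorem}[Uniqueness of the limit]\label{thm:unique}
For every $a\in(0,1)$ and $\beta>0$ there is exactly one stationary
canonical Gibbs state $\mu$ of finite energy, and
\[
 \mu_N\Rightarrow\mu,\qquad \tilde\mu_N\Rightarrow\mu.
\]
Under $P_N$ the sequence $(q_j)$ converges in law to a stationary
mixing sequence. This limit satisfies the bounds of
Theorem~\ref{thm:tail} and represents $\mu$ through~\eqref{eq:rep}.
\end{theorem}

\begin{theorem}[Sharpness and the exact tail constant]\label{thm:sharp}
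The limiting sequence satisfies, with $c,C\in(0,\infty)$ depending only
on $a$,
\begin{equation}\label{eq:lower}
 \Prob(q_0\ge t)\ge ce^{-C\Psi(t)}\quad(t\ge0),\qquad
 \E q_0^2\ge c/\gamma.
\end{equation}
Moreover $t^{-2-a}\log\Prob(q_0\ge t)\to-\beta\kappa_a$ as
$t\to\infty$, where, with $\mathrm B$ the Euler beta function,
\begin{equation}\label{eq:kappa}
 \kappa_a=\frac2{2+a}\Bigl(\frac a{1+a}\Bigr)^{1+a}
   \sin\frac{\pi a}2\;\mathrm B\Bigl(\frac12,\frac{1+a}2\Bigr).
\end{equation}
\end{theorem}

By mixing, $q_i-q_0$ converges in law to the difference of two
independent copies of $q_0$. Thus Theorem~\ref{thm:tail} is optimal, up
to $c$ and $C$, for $Y_i-i$ as well.

\begin{corollary}[Crystalline decomposition]\label{cor:crystal}
For $\theta\in[0,1)$ let $\nu_\theta$ be the law of
$\sum_j\delta_{j+\theta+q_j}$. Then $\mu=\int_0^1\nu_\theta\,d\theta$.
The $\nu_\theta$ are pairwise singular, and each is invariant and
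mixing under the unit translation. The state $\mu$ is ergodic, and the
eigenfrequencies of its translation flow are exactly $2\pi\Z$. Every
Riesz gas of~\cite{DD} with parameter $s=-a$ equals $\mu$, and so is at
finite quadratic transport distance from the stationary lattice.
\end{corollary}

\subsection{Proof organization}

Theorem~\ref{thm:tail} is proved in Section~\ref{sec:tail}.
Section~\ref{sec:compare} shows that gap statistics are insensitive to
boundary energies, and Section~\ref{sec:unique} deduces
Theorem~\ref{thm:unique} and the corollary. Section~\ref{sec:sharp}
proves Theorem~\ref{thm:sharp}. Section~\ref{sec:further} discusses the
Bragg peak.

\section{Convexity and upper tail bounds}\label{sec:tail}

In this section constants depend only on $a$.

\subsection{The Hessian and three inequalities}

We use the image formula of~\cite[Section~2.1]{Pei},
\begin{equation}\label{eq:images}
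 g_N(r)-g_N(0)=\lim_{M\to\infty}\sum_{|m|\le M}[g(r+mN)-g(mN)].
\end{equation}
It can be differentiated twice on $(0,N)$, and there
$|g_N'(r)|\le C\min\{r,N-r\}^{a-1}$ \cite[proof of Lemma~4.1]{Pei}. A
\emph{pair class} is a pair of integers $i<j$ modulo the simultaneous
shift by $N$. Distinct pairs within $N$ consecutive integers lie in
distinct classes. For an $N$-periodic variation $w$ of the positions,
\eqref{eq:images} gives
\begin{equation}\label{eq:hessian}
 \nabla^2H_N[w,w]=\sum_{\text{pair classes}}J(Y_j-Y_i)(w_j-w_i)^2.
\end{equation}
In particular $P_N$ is log-concave. Three known facts will be used
repeatedly.

First, let $W$ and $f$ be bounded smooth functions on the chamber, with
$\nabla^2W$ positive definite. The Brascamp--Lieb
inequality~\cite{BL,KM} bounds the variance of $f$ under the law
proportional to $e^{-W}$ by
$\E\langle(\nabla^2W)^{-1}\nabla f,\nabla f\rangle$. It extends from
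smooth convex bodies to the chamber by exhaustion. Suppose that
$\nabla^2W[w,w]\ge\sum c_{ij}(w_j-w_i)^2$ and
$df[w]=\sum\theta_{ij}(w_j-w_i)$, where the coefficients may depend on
the configuration. Cauchy--Schwarz then gives the flow form used
in~\cite{Pei}:
\begin{equation}\label{eq:flow}
 \Var f\le\E\sum\theta_{ij}^2/c_{ij}.
\end{equation}

Second, a nonnegative log-concave variable $R$ satisfies
$\E R^2\le2(\E R)^2$, and a centered log-concave variable $X$ with
variance at most one satisfies $\E e^{c|X|}\le3$ for an absolute $c>0$
\cite[Lemmas~2.1 and~2.3 and their proofs]{Pei}.

Third, suppose that two probability densities on $\R^n$ satisfy
\begin{equation}\label{eq:holley}
 p_1(x)p_2(z)\le p_1(x\wedge z)p_2(x\vee z)\qquad\text{for all }x,z.
\end{equation}
Then $p_2$ stochastically dominates $p_1$. If $p_1=p_2$, increasing
functions are positively correlated~\cite{Preston,KR}. A convex
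function $\varphi$ of a coordinate difference satisfies
$\varphi(x\wedge z)+\varphi(x\vee z)\le\varphi(x)+\varphi(z)$. Hence
the density of $(Y_1,\dots,Y_{N-1})$ satisfies~\eqref{eq:holley} with
itself.

\subsection{Block averages and short arcs}

Write $\bar q_B$ for the average of $q$ over a block $B$ of consecutive
integers. Since the particles are ordered, $q_j\le q_{j+i}+i$ for
$i\ge0$. Therefore
\begin{equation}\label{eq:order}
 \bar q_{(j-L,j]}-\frac{L-1}2\le q_j\le\bar q_{[j,j+L)}+\frac{L-1}2.
\end{equation}

\begin{lemma}[Block averages]\label{lem:block}
For a block $B$ of length $L\le N$ and $y\ge0$,
\[
 \E\bar q_B^2\le\frac C{\beta L^a},\qquad
 P_N(|\bar q_B|>y)\le2\exp\bigl(-c\beta L^a\,y\min\{y,L\}\bigr).
\]
\end{lemma}
\begin{proof}
Let $\E_\lambda$ refer to $P_N$ tilted by $e^{\lambda\bar q_B}$. The
tilt is linear, so it does not change the Hessian. Let $M(\lambda)$ be
the maximum of $|\E_\lambda\bar q_{B'}|$ over blocks $B'$ of length
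$L$. This is a continuous function, and $M(0)=0$. We claim that, for
some $A=A(a)$,
\begin{equation}\label{eq:bootstrap}
 M(\lambda)\le L\quad\Longrightarrow\quad
 \Var_\lambda\bar q_{B'}\le A/(\beta L^a)\ \text{ for all such }B'.
\end{equation}

Choose nested blocks $B'=B_0\subset\dots\subset B_n$ of lengths
$L_k=\min\{2^kL,N\}$, with $n$ the first index such that $L_n=N$. Then
$\bar q_{B_n}=0$, and
\[
 \bar q_{B_k}-\bar q_{B_{k+1}}
 =\frac1{L_kL_{k+1}}\sum_{i\in B_k}\sum_{j\in B_{k+1}\setminus B_k}
   (q_i-q_j).
\]
If $M(\lambda)\le L$, then~\eqref{eq:order} gives
$|\E_\lambda q_j|\le2L$ for all $j$. For the pairs in the last display
we get $\E_\lambda|Y_j-Y_i|\le L_{k+1}+4L\le6L_k$. By log-concavity,
$\E_\lambda|Y_j-Y_i|^{2-a}\le CL_k^{2-a}$. Now~\eqref{eq:hessian}
and~\eqref{eq:flow} yield
\[
 \Var_\lambda(\bar q_{B_k}-\bar q_{B_{k+1}})
 \le\frac{CL_k^{2-a}}{\beta L_kL_{k+1}}\le\frac C{\beta(2^kL)^a}.
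\]
The standard deviations form a geometric series, which
proves~\eqref{eq:bootstrap}.

The derivative of $\E_\lambda\bar q_{B'}$ is the covariance of
$\bar q_{B'}$ and $\bar q_B$. It is at most $A/(\beta L^a)$ in absolute
value as long as $M\le L$. By continuity, $M(\lambda)\le L$ for all
$|\lambda|\le\beta L^{1+a}/A$. Integrating the variance bound twice
gives $\log\E e^{\lambda\bar q_B}\le A\lambda^2/(2\beta L^a)$ in this
range. Apply Markov's inequality with
$\lambda=\pm\beta L^a\min\{y,L\}/A$.
\end{proof}

\begin{lemma}[Short arcs]\label{lem:arc}
For all $\beta>0$, $1\le r\le N$ and $|\lambda|\le c$, we have
$\E e^{\lambda(Y_r-r)}\le e^{C\lambda^2r}$.
\end{lemma}
\begin{proof}
The gap $Y_1$ is log-concave with mean one and variance at most one,
which settles $r=1$. For $r<N$, the variable $Y_r$ is increasing in the
coordinates and $D_{-1}=N-Y_{N-1}$ is decreasing. Their sum has the law
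of $Y_{r+1}$. By the FKG inequality,
$\E e^{\lambda Y_{r+1}}\le\E e^{\lambda Y_r}\,\E e^{\lambda Y_1}$ for
either sign of $\lambda$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
By symmetry it suffices to bound $P_N(q_0>t)$. Put
$\ell=\beta^{-1/(1+a)}$, so that $\beta\ell^a=1/\ell$.

Suppose that $t\ge\max\{1,\ell\}$. Then $\Psi(t)\le2\beta t^{2+a}$.
By~\eqref{eq:order}, $q_0\le(N-1)/2$, so we may assume that
$L=\lceil t\rceil\le N$. Again by~\eqref{eq:order}, $q_0>t$ forces
$\bar q_{[0,L)}>t/2$. Lemma~\ref{lem:block} bounds this probability by
$2e^{-c\beta t^{2+a}}$.

Suppose that $t<\max\{1,\ell\}$. Then $\Psi(t)\le2\gamma t^2$. For
$\beta\ge1$ use Lemma~\ref{lem:block} with $L=1$. For $\beta<1$ we have
$\gamma=1/\ell$. Take $B=[0,L)$ with $L=\min\{N,\lceil\ell\rceil\}$.
Either $\bar q_B=0$, or Lemma~\ref{lem:block} gives
$P_N(\bar q_B>t/2)\le2e^{-ct^2/\ell}$. The difference $q_0-\bar q_B$ is
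the average of $r-Y_r$ over $0\le r<L$. Jensen's inequality and
Lemma~\ref{lem:arc} give
$\E e^{\lambda(q_0-\bar q_B)}\le e^{C\lambda^2\ell}$ for
$|\lambda|\le c$. Taking for $\lambda$ a small multiple of $t/\ell$, we
obtain $P_N(q_0-\bar q_B>t/2)\le e^{-ct^2/\ell}$.

The variance bound follows by integration, and the bounds for $q_i-q_0$
follow by stationarity.
\end{proof}

Let $n(y)$ be the largest $j$ with $j+U+q_j\le y$. If $|n(y)-y|>t+2$,
then $|q_j|\ge t$ for $j=\lceil y+t\rceil$ or for
$j=\lfloor y-t-1\rfloor$. Hence
\begin{equation}\label{eq:number}
 \Var_{\mu_N}\xi((0,r])\le C(1+1/\gamma)\qquad\text{for all }N,r.
\end{equation}

\section{Gap statistics and boundary energies}\label{sec:compare}

Fix a smooth compactly supported $F:\R^n\to\R$. In this section and the
next, constants may depend on $a$, $\beta$ and $F$. Put
\[
 F_j=F(D_j,\dots,D_{j+n-1}),\qquad f_N=\E_{P_N}F_0\quad(N>n),
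\]
and set $f_N=0$ for $N\le n$.

\subsection{Concentration on the circle}

\begin{lemma}\label{lem:conc}
For $N>n$, real numbers $h_0,\dots,h_{N-1}$ and $0<\varepsilon<1$,
\[
 \Var\sum_{j=0}^{N-1}h_jF_j\le C\sum_{j=0}^{N-1}h_j^2,\qquad
 P_N\Bigl(\Bigl|\frac1N\sum_{j=0}^{N-1}F_j-f_N\Bigr|>\varepsilon\Bigr)
 \le2e^{-c\varepsilon^2N}.
\]
\end{lemma}
\begin{proof}
Let $F$ be supported in $[-K,K]^n$, and put $\Sigma=\sum_{j<N}F_j$. A
derivative of $F_j$ involving $D_i$ vanishes unless $D_i\le K$, and in
that case $J(D_i)\ge J(K)$. Thus
$|\nabla^2\Sigma[w,w]|\le C\sum_{i<N}J(D_i)(w_{i+1}-w_i)^2$. Keeping
only nearest neighbors in~\eqref{eq:hessian}, we find that
\[
 \nabla^2(\beta H_N-\lambda\Sigma)[w,w]
 \ge\frac\beta2\sum_{i<N}J(D_i)(w_{i+1}-w_i)^2
 \qquad\text{for }|\lambda|\le c.
\]
Apply~\eqref{eq:flow} to $f=\sum h_jF_j$, with
$\theta_{i,i+1}=\partial f/\partial D_i$. This gives
$\Var f\le C\sum h_j^2$ under each of the laws tilted by
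$e^{\lambda\Sigma}$. The case $\lambda=0$ is the first claim. The case
$h_j=1$ gives $\log\E e^{\lambda(\Sigma-\E\Sigma)}\le C\lambda^2N$,
which implies the second.
\end{proof}

\subsection{Energies in terms of the counting function}

For $x\in(0,L)^k$ and $y\in[0,L]$, put
\[
 u(y)=\#\{i:x_i\le y\}-ky/L,\qquad d(y)=\min\{y,L-y\}.
\]
Define a bulk term and a boundary term by
\[
 \cI=\frac14\int_0^L\!\!\int_0^LJ(y-z)(u(y)-u(z))^2\,dy\,dz,\qquad
 \cB=\int_0^Lu(y)^2d(y)^{a-1}\,dy.
\]
Let $\Hper=\frac12\sum_{i,j}g_L(x_i-x_j)$ and
$\Hbox=\frac12\iint g(y-z)\,du(y)\,du(z)$. We have
\[
 |r|^a=\frac1{2\pi}\int(1-\cos\omega r)\hat g(\omega)\,d\omega,\qquad
 \omega^2\hat g(\omega)=\int(1-\cos\omega r)J(r)\,dr.
\]
Plancherel's theorem on the line and on the circle therefore gives
\begin{equation}\label{eq:energies}
 \begin{split}
 \Hbox&=\cE(u):=\frac1{4\pi}\int\omega^2\hat g\,|\hat u|^2\,d\omega
       =\frac14\iint_{\R^2}J(y-z)(u(y)-u(z))^2\,dy\,dz,\\
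 \Hper&=\frac14\int_0^L\!\!\int_\R J(y-z)(u(y)-u(z))^2\,dz\,dy.
 \end{split}
\end{equation}
Here $u$ is extended by zero in the first line and periodically in the
second. For $y\in(0,L)$ we have
$\int_{\R\setminus(0,L)}J(y-z)\,dz\le2a\,d(y)^{a-1}$. Consequently
\begin{equation}\label{eq:boundary}
 0\le\Hbox-\cI\le C\cB,\qquad 0\le\Hper-\cI\le C\cB.
\end{equation}
For the second bound, use $(u(y)-u(z))^2\le2u(y)^2+2u(z)^2$; by
periodicity the two terms contribute equally. We also record that
\begin{equation}\label{eq:field}
 \Bigl|\int_0^Lu\psi\,dy\Bigr|\le\cB+\int_0^L\psi^2d^{1-a}\,dy.
\end{equation}

Let $S$ be the sum of $F$ over all runs of $n$ consecutive gaps between
the ordered points of $x$.

\begin{proposition}[Insensitivity to boundary terms]\label{prop:compare}
Given $K\ge1$ and $\varepsilon\in(0,1)$, there are $\delta>0$ and $L_0$
with the following property. Let $L\ge L_0$ and $|k-L|\le\delta L$. Let
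$Q$ be a probability on $(0,L)^k$ with density proportional to
$e^{-\beta(\cI+\cR)}$, where $|\cR|\le K\cB+\delta L$. Then
\[
 Q\bigl(\cB\le\delta L,\ |S/k-f_k|>\varepsilon\bigr)\le\varepsilon.
\]
\end{proposition}
\begin{proof}
Assume $\delta\le1/2$. Let $P$ be the law of the $k$-point periodic gas
dilated by $L/k$. By scaling, its density is proportional to
$e^{-\beta'\Hper}$ with $\beta'=\beta(k/L)^a$.

The configurations with one point in each of $k$ equal cells occupy a
fraction $k!/k^k\ge e^{-k}$ of $(0,L)^k$. They satisfy $|u|\le1$, and
$u$ has total variation $2k$. Hence
$\int(u(y+r)-u(y))^2dy\le CL\min\{r,1\}$, and so $\cI+\cB\le CL$ for
these configurations. This bounds both normalizing constants below by
$L^ke^{-CL}$. There is therefore an $M$, independent of $\delta$, such
that the event $\{\cB\le\delta L,\ \cI>ML\}$ has probability at most
$e^{-L}$ under both $P$ and $Q$.

Put $E=\{\cB\le\delta L,\ \cI\le ML\}$. By~\eqref{eq:number},
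$\E_P\cB\le CL^a$. Thus $P(E)\ge1/2$ for large $L$. On $E$,
\eqref{eq:boundary} gives
$|\beta(\cI+\cR)-\beta'\Hper|\le C_1\delta L$, with $C_1$ independent
of $\delta$. For every event $A$ it follows that
\[
 Q(A\cap E)\le e^{2C_1\delta L}P(A)/P(E)\le2e^{2C_1\delta L}P(A).
\]
Take $A=\{|S/k-f_k|>\varepsilon\}$. Since $F$ is smooth with compact
support, $S$ differs from the cyclic sum $\sum_{j<k}F_j$ of the
undilated configuration by at most $C+C\delta k$. For small $\delta$
and large $L$, Lemma~\ref{lem:conc} gives
$P(A)\le2e^{-c\varepsilon^2L}$, with $c$ independent of $\delta$.
Choose $\delta$ so that also $2C_1\delta<c\varepsilon^2$, and then
choose $L_0$.
\end{proof}

\section{Uniqueness and equivalence of ensembles}\label{sec:unique}

For a simple stationary process $\pi$ of intensity one, write
$\E^0_\pi$ for expectation under the Palm law of its gap sequence. That
law determines $\pi$ by the Palm inversion
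formula~\cite[Section~13.3]{DVJ}. Canonical Gibbs states are simple,
since their conditional laws have densities.

The field created in $(0,L)$ by a uniform unit charge outside it is
\begin{equation}\label{eq:eL}
 e_L(z):=\lim_{R\to\infty}\int_{[-R,R]\setminus(0,L)}g'(z-y)\,dy
 =z^a-(L-z)^a=-\int_0^Lg'(z-y)\,dy.
\end{equation}

\subsection{Gibbs states of finite energy}

\begin{lemma}\label{lem:gibbs}
Let $\pi$ be a stationary canonical Gibbs state of finite energy, and
put $k_L=\xi((0,L))$. Then $\E_\pi f_{k_L}\to\E^0_\pi F_0$ as
$L\to\infty$.
\end{lemma}
\begin{proof}
Put $V(r)=\Var\xi((0,r])$. By~\eqref{eq:finite-energy}, $V$ is bounded
on $[0,1]$. Dominated convergence gives the first of the estimates
\begin{equation}\label{eq:small}
 \int_0^\infty V(r)r^{a-2}\min\{r,L\}\,dr=o(L),\qquad V(L)=o(L^{1-a}).
\end{equation}
For the second, average $V(L)\le2V(r)+2V(L-r)$ over $r\in[L/3,2L/3]$.
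Consider the $k=k_L$ points in $(0,L)$. Their counting function
satisfies $\E u(y)^2\le2V(d(y))+2V(L)$. Hence $\E\cB=o(L)$.

We next compute the exterior potential. Put
$\zeta(y)=\xi((L,y])-(y-L)$ for $y\ge L$ and $\zeta(y)=-\xi((y,0])-y$
for $y\le0$. Outside $(0,L)$ we have $\xi=dy+d\zeta$, and almost surely
there is no point at $0$ or $L$. Define
\[
 \phi(z)=\int_{\R\setminus(0,L)}J(z-y)\zeta(y)\,dy,\qquad 0<z<L.
\]
By Cauchy--Schwarz and~\eqref{eq:small},
\[
 \E\int_0^L\phi^2d^{1-a}\,dz
 \le C\int_0^L\!\!\int_0^\infty J(z+r)V(r)\,dr\,dz=o(L).
\]
In the sum defining $W$, integrate the $d\zeta$ part by parts. The
boundary terms are $O(R^{a-1})(|\zeta(R)|+|\zeta(-R)|)$, and they tend
to zero in probability by~\eqref{eq:small}. Thus almost surely
$W(x)=\int_{x_*}^x(e_L+\phi)\,dz$.

By~\eqref{eq:eL}, the one-body potential in $\Hbox$ has derivative
$(k/L)e_L$. Up to a constant determined by the exterior and by $k$, the
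conditional energy is therefore
\[
 \Hbox+\sum_{i=1}^k\int_0^{x_i}\psi\,dz
 =\Hbox-\int_0^Lu\psi\,dz+\text{const},\qquad
 \psi=\phi+(1-k/L)e_L.
\]
Since $|e_L|\le L^a$, we have
$\E\int\psi^2d^{1-a}\le o(L)+CV(L)L^a=o(L)$. By~\eqref{eq:boundary}
and~\eqref{eq:field}, there is a fixed $K$ such that, for each
$\delta>0$, the conditional law satisfies the hypotheses of
Proposition~\ref{prop:compare} with probability tending to one. Since
$\E\cB=o(L)$, we conclude that $S/k-f_k\to0$ in probability.

This difference is bounded and $k/L\to1$ in $L^2$, so
$\E S/L-\E f_k\to0$. Finally, $S$ differs by at most $n\|F\|_\infty$
from the sum, over the points in $(0,L)$, of $F$ evaluated at the next
$n$ gaps. Campbell's formula gives $\E S/L\to\E_\pi^0F_0$.
\end{proof}

\subsection{Convergence of the periodic gas}

We first show that
\begin{equation}\label{eq:step}
 f_{N+1}-f_N\longrightarrow0.
\end{equation}
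Under $P_{N+1}$, regard $Y_1,\dots,Y_N$ as $k=N$ points in $(0,L)$ with
$L=N+1$. Up to a constant their energy is
$\Hper+\sum_ig_L(Y_i)=\Hper-\int ug_L'$, and
$\int(g_L')^2d^{1-a}\le CL^a$. Theorem~\ref{thm:tail} and a union bound
give $\max_j|Y_j-j|\le\log N$ with probability tending to one. On this
event $\cB\le CN^a\log^2N$. By Proposition~\ref{prop:compare},
$S/N-f_N\to0$ in probability. Since $\E S=(N-n)f_{N+1}$, this
proves~\eqref{eq:step}.

By~\cite[Theorems~1.2 and~1.3, Corollary~1.4]{Pei}, the family
$(\mu_N)$ is relatively compact, and each accumulation point is a
stationary canonical Gibbs state with intensity one and bounded number
variance. In particular it has finite energy. Let $\mu$ be one such
point. Under $\mu$ the variables $k_N-N$ are tight, so~\eqref{eq:step}
gives $\E_\mu f_{k_N}-f_N\to0$. Lemma~\ref{lem:gibbs} now shows that
\begin{equation}\label{eq:gaplimit}
 f_N\longrightarrow\E_\mu^0F_0
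\end{equation}
along the full sequence.

Let $\pi$ be any stationary canonical Gibbs state of finite energy.
Since $k_L\to\infty$ in probability, Lemma~\ref{lem:gibbs}
and~\eqref{eq:gaplimit} give $\E^0_\pi F_0=\E^0_\mu F_0$ for every $F$.
Hence $\pi=\mu$. This applies to every accumulation point, so
$\mu_N\Rightarrow\mu$.

By~\eqref{eq:gaplimit}, the gap sequence under $P_N$ converges in law.
The variable $q_j-\bar q_{[j,j+L)}$ is a fixed affine function of $L-1$
gaps. By Lemma~\ref{lem:block} it approximates $q_j$ in $L^2$ as
$L\to\infty$, uniformly in $N\ge L$. By Fatou's lemma these functions
form a Cauchy sequence in $L^2$ of the limiting gap law. Call their
limit $q_j$. The uniform approximation shows that the pair $(D,q)$
converges in law. In the limit, $q$ is a shift-equivariant function of
$D$ with $D_j=1+q_{j+1}-q_j$, and it inherits the symmetry and the
bounds of Theorem~\ref{thm:tail}. The process~\eqref{eq:rep} built from
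$q$ is stationary with intensity one, and by Campbell's formula its
Palm gap sequence is $D$. Its law is therefore $\mu$.

The variance bound of Lemma~\ref{lem:conc} passes to the limit. It says
that the spectral measure of $(F_j-\E F_0)_j$ has a bounded density.
Shifts of such functions span a dense subspace of the centered $L^2$
space. Thus the shift has absolutely continuous spectrum on that space,
and it is mixing by the Riemann--Lebesgue lemma. Its factor $q$ is
mixing too.

\subsection{The interval ensemble}

The interval ensemble has no cyclic symmetry, so its mean displacements
are not known in advance. We control them by stochastic domination.

\begin{lemma}\label{lem:box}
Under $Q_N$, the ordered points satisfy $\max_j|x_j-j|\le2\log N+1$
with probability tending to one.
\end{lemma}
\begin{proof}
Put $I(x)=\sum_{i<j}g(x_j-x_i)$ and $\Phi(z)=\int_0^ze_N$. The ordered
points have density $p_1\propto e^{-\beta[I(x)+\sum_j\Phi(x_j)]}$ on
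$\Omega_1=\{0<x_1<\dots<x_N<N\}$.

Let $h=\log N$. Take $Y$ with law $P_{N+1}$, put $z_j=Y_j+h$, and
condition on $z_j\ge j$ for all $j\in\Z$. Then $(z_1,\dots,z_N)$ has
density $p_2\propto e^{-\beta[I(z)+T(z)]}$, with $T=H_{N+1}-I$, on the
convex set
\[
 \Omega_2=\{h<z_1<\dots<z_N<N+1+h,\ \ z_j\ge j\text{ for all }j\}.
\]
Suppose that $z\in\Omega_2$ and $z_j<N$. For $i\notin[1,N]$ and
$y\in(i-1,i)$, we have $y\le z_i$, and these two points lie on the same
side of $z_j$. Since $g'$ increases on each half-line,
$g'(z_j-z_i)\le g'(z_j-y)$. Differentiating~\eqref{eq:images} and
using~\eqref{eq:eL}, we obtain
\begin{equation}\label{eq:force}
 \partial_jT(z)=\lim_{M\to\infty}\sum_{|i|\le M,\ i\notin[1,N]}
   g'(z_j-z_i)\le e_N(z_j).
\end{equation}
The images of $z_j$ itself cancel in this symmetric sum.

For $x\in\Omega_1$ and $z\in\Omega_2$, we have $x\wedge z\in\Omega_1$,
$x\vee z\in\Omega_2$ and $I(x\wedge z)+I(x\vee z)\le I(x)+I(z)$. On the
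segment from $z$ to $x\vee z$, each coordinate that moves increases and
stays below $N$. Integrating~\eqref{eq:force} along this segment gives
\[
 T(x\vee z)-T(z)\le\sum_j[\Phi(x_j)-\Phi(x_j\wedge z_j)].
\]
Thus~\eqref{eq:holley} holds, and $p_2$ dominates $p_1$. By
Theorem~\ref{thm:tail},
\[
 Q_N\bigl(\max_j(x_j-j)>2h\bigr)
 \le\frac{P_{N+1}(\max_j(Y_j-j)>h)}{P_{N+1}(\min_j(Y_j-j)\ge-h)}
 \longrightarrow0.
\]
The symmetry $x_j\mapsto N-x_{N+1-j}$ gives the lower bound.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:unique}]
By Lemma~\ref{lem:box}, $\cB\le CN^a\log^2N$ with $Q_N$-probability
tending to one. Proposition~\ref{prop:compare}, \eqref{eq:boundary}
and~\eqref{eq:gaplimit} give $S/N\to\E_\mu^0F_0$ in probability. Hence
the configuration seen from a uniformly chosen particle converges in
law to the Palm version of $\mu$. For a bounded continuous function
$\varphi\ge0$ of the configuration,
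\[
 \E_{\tilde\mu_N}\varphi\ge\E_{Q_N}\frac1N\sum_{j=1}^{N-1}
     \int_{x_j}^{x_{j+1}}\varphi(\xi-t)\,dt.
\]
Fatou's lemma and the Palm inversion formula yield
$\liminf\E_{\tilde\mu_N}\varphi\ge\E_\mu\varphi$. The same inequality
for $\|\varphi\|_\infty-\varphi$ proves that
$\tilde\mu_N\Rightarrow\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crystal}]
The unit translation acts on $\nu_\theta$ by shifting $q$, so it is
mixing. For an increasing enumeration $(y_j)$ of the configuration, the
limit of $L^{-1}\sum_{0\le j<L}(y_j-j)$ modulo one does not depend on
the enumeration. By the ergodic theorem it equals $\theta$ almost
surely under $\nu_\theta$. This proves singularity, and shows that $U$
is a function of $\xi$ under $\mu$. The functions $e^{2\pi imU}$ are
then eigenfunctions of the flow. Conversely, an eigenfunction of
frequency $\omega$ is, for almost every $\theta$, an eigenfunction of a
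mixing transformation. It therefore depends only on $U$, and
$e^{i\omega}=1$. The case $\omega=0$ gives ergodicity.

The gases of~\cite{DD} are accumulation points, in a topology stronger
than ours, of uniformly shifted tilings by independent copies of $Q_N$.
A fixed window meets two tiles with probability $O(1/N)$. Every such
point therefore equals $\lim\tilde\mu_N=\mu$. The stationary matching
$j+U\mapsto j+U+q_j$ has quadratic cost $\E q_0^2<\infty$.
\end{proof}

\section{Sharpness of the tail bound}\label{sec:sharp}

For $r>0$ and $s\ge-r$, put
\[
 b_r(s)=g(r+s)-g(r)-g'(r)s=s^2\int_0^1(1-\tau)J(r+\tau s)\,d\tau.
\]
This is convex in $s$, with minimum zero at $s=0$. The integral
decreases in $r$ and in $s$, and it equals $(1-a)r^{a-2}$ at $s=-r$.
Thus, for $r\le R$,
\begin{equation}\label{eq:b}
 r^{a-2}s^2\ge b_r(s)\ge b_R(|s|)\ge c\min\{R^{a-2}s^2,R^{a-1}|s|\}.
\end{equation}
Call $v:\R\to\R$ \emph{admissible} if $\id+v$ is nondecreasing, and
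define
\[
 \cJ(v)=\iint_{x<y}b_{y-x}\bigl(v(y)-v(x)\bigr)\,dx\,dy.
\]
Replacing $v$ by $v_t=t\,v(\cdot/t)$ multiplies $\cJ$ by $t^{2+a}$.

\subsection{The macroscopic variational problem}

\begin{lemma}\label{lem:variational}
\textup{(i)} If $v$ is admissible, $v(0+)\ge1$ and
$2^{-k}\int_0^{2^k}v\to0$, then $\cJ(v)\ge\kappa_a$.

\textup{(ii)} For every $\varepsilon>0$ there is $v\in C_c^\infty(\R)$
with $v'>-1$, $v(0)>1$ and $\cJ(v)\le\kappa_a+\varepsilon$.
\end{lemma}
\begin{proof}
We begin with a compactly supported admissible $v$. Put $X=\id+v$, and
let $\sigma$ be the image of Lebesgue measure under $X$ minus Lebesgue
measure. Put $u(y)=-\sigma((-\infty,y])=y-\sup\{x:X(x)\le y\}$. With
$\Phi_R(x)=\int_{-R}^Rg(x-y)\,dy$ and $R$ large, the part of $\cJ(v)$
over $[-R,R]^2$ equals
\[
 \frac12\iint g(y-z)\,\sigma(dy)\sigma(dz)+\int\Phi_R\,d\sigma
   -\int v\Phi_R'\,dx.
\]
The measure $\sigma$ has compact support and zero mass, and
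$\Phi_R'\to0$ locally uniformly. As in~\eqref{eq:energies}, we get
\begin{equation}\label{eq:JE}
 \cJ(v)=\cE(u).
\end{equation}

We next construct the optimizer. The function
$G(x)=(2\pi a)^{-1}\cot(\pi a/2)|x|^{-a}$ has Fourier transform
$1/(\omega^2\hat g)$. A formula of P\'olya and Szeg\H o~\cite{PS}
states that, for $|x|\le1$,
\[
 \int_{-1}^1|x-z|^{-a}(1+z)(1-z^2)^{(a-1)/2}\,dz
   =\frac{\pi(1+ax)}{\cos(\pi a/2)}.
\]
Put $\rho=a/(1+a)$, and parametrize $[1-2\rho,1]$ by $y=1-\rho+\rho z$
with $|z|\le1$. Let
\[
 m(y)=2\sin(\pi a/2)\,\rho^a(1+z)(1-z^2)^{(a-1)/2}
\]
on this interval, and $m=0$ elsewhere. Then $u^*=G*m$ satisfies
$u^*(y)=y$ on $[1-2\rho,1]$. Moreover
\[
 \cE(u^*)=\frac12\int y\,m(y)\,dy
 =\frac{\rho^{2+a}}a\sin\frac{\pi a}2
    \int_{-1}^1(1+az^2)(1-z^2)^{(a-1)/2}\,dz=\kappa_a.
\]
If $v$ is admissible and compactly supported with $v(0+)\ge1$, then
$u(y)\ge y$ for $y<1$. Plancherel's theorem and the inequality
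$2|\hat u\hat m|\le|\hat u|^2/\hat G+\hat G|\hat m|^2$ give
\begin{equation}\label{eq:dual}
 \cJ(v)=\cE(u)\ge\int um\,dy-\cE(u^*)\ge2\kappa_a-\kappa_a=\kappa_a.
\end{equation}

To prove (i), assume that $\cJ(v)<\infty$. Let $I,I'$ be intervals of
length at least $r$ inside an interval of length $4r$, and let $e$ be
the part of $\cJ(v)$ coming from pairs in the latter. Jensen's
inequality and~\eqref{eq:b} show that the averages of $v$ satisfy
\[
 |\bar v_I-\bar v_{I'}|\le C\bigl(\sqrt e\,r^{-a/2}+e\,r^{-1-a}\bigr).
\]
Comparison with the intervals $[0,2^k]$ gives $\bar v_{[x,x+r]}\to0$ as
$r\to\infty$, for each $x$. Hence $\bar v_{[x,x+r]}$ is the sum over
$k\ge0$ of $\bar v_{[x,x+2^kr]}-\bar v_{[x,x+2^{k+1}r]}$. The terms are
dominated by a geometric series. Each tends to zero as $|x|\to\infty$,
because the corresponding $e$ does. So $\bar v_{[x,x+r]}\to0$ as
$|x|\to\infty$, for every $r>0$. Admissibility gives
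$v(x)\le\bar v_{[x,x+r]}+r$, and therefore
$\limsup_{|x|\to\infty}v(x)\le0$. For $0<\varepsilon<1$, the function
$(v-\varepsilon)_+$ is thus compactly supported. It is admissible, and
its increments lie between zero and those of $v$. By~\eqref{eq:dual}
and scaling,
$\cJ(v)\ge\cJ((v-\varepsilon)_+)\ge(1-\varepsilon)^{2+a}\kappa_a$.

For (ii), fix $p$ with $1/(1-a)<p<2/(1-a)$. Then $m\in L^p$, and $m$ is
locally in $W^{1,p}$ on $(-\infty,1)$. Hence $u^*$ is continuous,
vanishes at infinity, and is $C^1$ on $(-\infty,1)$. It is convex to
the left of $1-2\rho$ and decreasing to the right of $1$. Thus
$\id-u^*$ is nondecreasing, and $u^*(1)=1$. Take $(u^*-\eta)_+$,
mollify it, and multiply by $1-\eta$. None of these operations
increases $\cE$. We obtain $u\in C_c^\infty$ with $u'<1$,
$\cE(u)\le\kappa_a$ and $\max u$ as close to one as we wish. The
function $v=(\id-u)^{-1}-\id$ has the same maximum, and
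$\cJ(v)\le\kappa_a$ by~\eqref{eq:JE}. A translation and a slight
dilation complete the proof.
\end{proof}

\subsection{Lower bounds by transport}

\begin{lemma}\label{lem:transport}
Let $v\in C_c^\infty(\R)$ satisfy $v'>-1$, and put
\[
 \mathcal H(v)=\beta\limsup_{N\to\infty}\E_{\mu_N}
   \sum_{x<y\text{ in }\xi}b_{y-x}(v(y)-v(x))
   +\int\bigl(v'-\log(1+v')\bigr)\,dx.
\]
If $p=\Prob(q_0+v(U+q_0)>t)$ is positive, then
$\Prob(q_0\ge t)\ge\exp\{-(\mathcal H(v)+\log2)/p\}$.
\end{lemma}
\begin{proof}
For large $N$, periodize $v$ and move every point of the circle by
$T=\id+v$. The relative entropy of the new law with respect to the old
one is
\[
 \beta\,\E[H_N(Tx)-H_N(x)]-\E\sum_i\log(1+v'(x_i)).
\]
Reflection about $x_i$ shows that $\E[v(x_i)\partial_iH_N]=0$. After
subtracting these linear terms, \eqref{eq:images} writes the energy
difference as a sum of terms $b_{y-x}(v(y)-v(x))$ over pair classes.
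Pairs joining two different translates of the support of $v$ contribute
$O(N^{a-2})$ in expectation, by~\eqref{eq:b}. Since the intensity is
one and $\int v'=0$, the upper limit of the relative entropy is at most
$\mathcal H(v)$.

A periodic configuration determines $(U,q)$: label it so that the mean
of $x_j-j$ over a period lies in $[0,1)$, and call this mean $U$. The
map $T$ changes the mean by $O(\xi(\operatorname{supp}v)/N)$. With
probability tending to one it keeps the labels, and it replaces $q_0$
by $q_0+v(U+q_0)+o(1)$. The new law therefore gives the event
$A=\{q_0\ge t\}$ probability at least $p-o(1)$. Apply the entropy
inequality $Q(A)\log(1/P(A))\le\mathrm{Ent}(Q\,|\,P)+\log2$, and let
$N\to\infty$, using that $A$ is closed.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:sharp}]
In the proof of~\eqref{eq:lower}, constants depend only on $a$.
Campbell's formula and Lemma~\ref{lem:arc} give
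\[
 \E_{\mu_N}\xi((0,1])^2\le1+2\sum_{r\ge1}P_N(Y_r\le1)\le C.
\]
Thus $\E\,\xi(I)\xi(I')\le C$ for any two unit intervals. Fix a smooth
$\varphi:\R\to[0,1]$, equal to one on $[-1,1]$, supported in $[-3,3]$,
with $|\varphi'|\le1$. For $t>0$ take $v=2t\varphi(\cdot/L)$, where
$L=C_0\max\{1,\ell,t\}$ and $\ell=\beta^{-1/(1+a)}$. If $C_0$ is large,
then $|v'|\le1/2$. By symmetry and Theorem~\ref{thm:tail}, we also have
$p\ge\Prob(0\le q_0\le L-1)\ge1/4$. By~\eqref{eq:b}, each pair
contributes at most $Ct^2(L+|x-y|)^{a-2}$, and it contributes only if
one of its points lies in $[-3L,3L]$. Hence
\[
 \mathcal H(v)\le Ct^2(\beta L^a+1/L)\le C\Psi(t).
\]
Lemma~\ref{lem:transport} proves the first bound in~\eqref{eq:lower}.
The second follows because $\Psi(\gamma^{-1/2})\le2$.

Now fix $\beta$, take $v$ from Lemma~\ref{lem:variational}(ii), and
apply Lemma~\ref{lem:transport} to $v_t$. Since $v(0)>1$, we have
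$p\to1$ as $t\to\infty$. The integrand of $\cJ(v)$, set to zero for
$x\ge y$, is continuous and at most $C(1+|x-y|)^{a-2}$. It vanishes
unless $x$ or $y$ lies in the support of $v$. By~\eqref{eq:number}, two
intervals of length $\eta t$ satisfy
$\E\,\xi(I)\xi(I')\le(\eta t+C)^2$. Taking upper Riemann sums of mesh
$\eta$, and letting $t\to\infty$ and then $\eta\to0$, we find
$\limsup t^{-2-a}\mathcal H(v_t)\le\beta\cJ(v)$. Therefore
$\liminf t^{-2-a}\log\Prob(q_0\ge t)\ge-\beta\kappa_a$.
\end{proof}

\subsection{The matching upper bound}

We use the Pr\'ekopa--Leindler inequality with its convexity gain, in
the manner of Bobkov and Ledoux~\cite{BobL}. Regard $H_N$ as a convex
function of the centered sequence $q$. For $0<s<1$ put
\[
 \Delta_s(p,q)=(1-s)H_N(p)+sH_N(q)-H_N((1-s)p+sq).
\]
The inequality~\cite{BL} says that
$h((1-s)p+sq)\ge h_0(p)^{1-s}h_1(q)^s$ for all $p,q$ implies
$\int h\ge(\int h_0)^{1-s}(\int h_1)^s$. Apply it to the density of
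$P_N$ and to multiples of its restrictions to two events $A_0$ and
$A_1$. We obtain
\begin{equation}\label{eq:PL}
 \frac\beta s\inf_{p\in A_0,\,q\in A_1}\Delta_s(p,q)
 \le\log\frac1{P_N(A_1)}+\frac1s\log\frac1{P_N(A_0)}.
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{thm:sharp}]
By monotonicity we may restrict to integer $t$. Suppose that
$\Prob(q_0>t)\ge e^{-\beta\lambda t^{2+a}}$ for infinitely many $t$. We
must show that $\lambda\ge\kappa_a$. For each such $t$ choose
$N\ge t^2$ with $P_N(q_0>t)\ge\frac12e^{-\beta\lambda t^{2+a}}$.

Let $A_1$ be the event that $q_0>t$ and that
\begin{equation}\label{eq:blocks}
 |\bar q_{[0,2^kt)}|,\ |\bar q_{[-2^kt,0)}|\le M2^{-ka/4}t
 \qquad\text{whenever }k\ge0\text{ and }2^kt\le N.
\end{equation}
For $M\ge1$, Lemma~\ref{lem:block} shows that~\eqref{eq:blocks} fails
with probability at most $4\sum_k\exp(-c\beta M2^{ka/2}t^{2+a})$. Fix
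$M$ so large that $P_N(A_1)\ge\frac14e^{-\beta\lambda t^{2+a}}$ for
large $t$. Let $A_0$ be the set of sequences $p$ with $|p_j|\le\sqrt t$
for $|j|\le t^2$. By Theorem~\ref{thm:tail}, $P_N(A_0)\ge1/2$ for large
$t$. With $s=1/t$, \eqref{eq:PL} provides $p\in A_0$ and $q\in A_1$
such that
\begin{equation}\label{eq:cost}
 \Delta_s(p,q)/s\le\lambda t^{2+a}+O(t).
\end{equation}

Put $X_t(x)=(\lfloor tx\rfloor+q_{\lfloor tx\rfloor})/t$, and define
$\widetilde X_t$ from $p$ in the same way. Then $\widetilde X_t\to\id$
locally uniformly. The functions $X_t$ are nondecreasing.
By~\eqref{eq:blocks}, their averages over $[2^k,2^{k+1}]$ and
$[-2^{k+1},-2^k]$ are bounded for each $k$, so they are locally
bounded. By Helly's theorem a subsequence converges pointwise to
$\id+v$, with $v$ admissible. The definition of $A_1$ gives
$v(0+)\ge1$ and $2^{-k}\int_0^{2^k}v\to0$.

By~\eqref{eq:images}, $\Delta_s(p,q)/s$ is the sum over pair classes of
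\[
 \bigl[((1-s)r+sr')^a-(1-s)r^a-sr'^a\bigr]/s,
\]
where $r$ and $r'$ are the separations of the pair in the two
configurations. This expression is nonnegative and homogeneous of
degree $a$. As $s\to0$ it converges to $b_r(r'-r)$, locally uniformly
in $r>0$ and $r'\ge0$. Keep the pairs with labels in $[-Rt,Rt)$, divide
by $t^{2+a}$, apply Fatou's lemma, and let $R\to\infty$. Together
with~\eqref{eq:cost}, this gives $\cJ(v)\le\lambda$. By
Lemma~\ref{lem:variational}(i), $\lambda\ge\kappa_a$.
\end{proof}

\section{Further questions}\label{sec:further}

Corollary~\ref{cor:crystal} shows that translation symmetry is broken
at every temperature. It does not show that the one-particle density of
$\nu_0$ is nonconstant. The first Fourier coefficient of that density
is the Bragg amplitude $\E e^{2\pi iq_0}$, and one would like to prove
that it is positive for all $a$ and $\beta$. For $a<1$ we have not been
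able to do so. The variance bound gives positivity only for large
$\beta$, as in~\cite{Pei}.

We can settle the question at the Coulomb endpoint. The structural
proofs of symmetry breaking for Coulomb systems bypass the one-particle
density; see the discussion in~\cite{AJJ}. We have not found the
following bound in the literature.

\begin{proposition}[Bragg peak of the Coulomb gas]\label{prop:coulomb}
Let $a=1$. For all $N\ge2$, $\beta>0$ and $|s|\le2\pi$, we have
$\E_{P_N}e^{isq_0}\ge e^{-s^2/(4\beta)}$.
\end{proposition}
\begin{proof}
Here $g_N(r)=r^2/N-r+N/6$ on $[0,N]$, so $H_N=\sum_{j<N}q_j^2$ up to a
constant. For $1\le n\le N$, let $\Omega_n$ be the face of the gap
simplex on which the particles $0,\dots,n-1$ coincide. Give it Lebesgue
measure in any $N-n$ of the remaining gaps; $\Omega_N$ is a point of
unit mass. Let $z_n$ be the average of $q$ over this cluster, and put
\[
 \chi_n(s)=\int_{\Omega_n}e^{isz_n}e^{-\beta H_N}.
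\]
This function is real and even, by reflection.

For $n<N$, move the cluster to the right at unit speed, with the other
particles fixed. Then $\dot z_n=1-n/N$ and $\dot H_N=2nz_n$. At either
end of its range the cluster meets a neighbor. After a cyclic
relabeling this gives a point of $\Omega_{n+1}$, with
$z_n=z_{n+1}+\frac12$ at the right end and $z_n=z_{n+1}-\frac12$ at the
left end. Integrating the derivative of $e^{isz_n-\beta H_N}$ over
$\Omega_n$ yields
\[
 2\beta n\,\chi_n'(s)+(1-n/N)\,s\,\chi_n(s)=2\sin(s/2)\,\chi_{n+1}(s).
\]
If $\chi_{n+1}\ge0$ on $[0,2\pi]$, then
$\chi_n(s)\exp\{(1-n/N)s^2/(4\beta n)\}$ is nondecreasing there, and it
is positive at $s=0$. The function $\chi_N$ is a positive constant,
because $z_N=0$. Downward induction to $n=1$ proves the claim.
\end{proof}

For $a<1$ the force on a cluster is no longer a function of its own
displacement, and this recursion does not close. A second open problem
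is to remove stationarity from Theorem~\ref{thm:unique}, by showing
that every sufficiently tempered canonical Gibbs state is a mixture of
the $\nu_\theta$. For the log gas, stationarity of a class of Gibbs
states is proved in~\cite{CL}.

\end{document}
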